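\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questionA}{Question A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\UP}{\mathsf{UP}_s}
\newcommand{\NUP}{\mathsf{NUP}_s}

\begin{document}

\title[Short proofs for the fractional Laplacian]{Short proofs of uniqueness and non-uniqueness\\ for the fractional Laplacian on discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motta recently gave density conditions on discrete sets $\Lambda,M\subset\R^d$ under which $f|_\Lambda=0$ and $(-\Delta)^sf|_M=0$ imply $f=0$, and separation conditions under which these equations have an infinite-dimensional space of solutions. We give short proofs of both theorems. Uniqueness is read off the leading term of $(-\Delta)^sf$ at infinity, and only the limit directions of $M$ are used. Non-uniqueness follows from one matrix estimate and a spectral gap. We also obtain Motta's two analytic examples by explicit formulas.
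\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniqueness and non-uniqueness pairs}
This note is concerned with the following problem.

\begin{questionA}
Let $s>0$ and let $\mathsf H$ be a space of functions on $\R^d$. For which discrete sets $\Lambda,M\subset\R^d$ is $f=0$ the only element of $\mathsf H$ with $f|_\Lambda=0$ and $(-\Delta)^sf|_M=0$?
\end{questionA}

Following Motta \cite{M}, we call such a pair $(\Lambda,M)$ a $\UP$ for $\mathsf H$, and any other pair a $\NUP$ for $\mathsf H$.

With the Fourier transform in place of $(-\Delta)^s$, the first discrete uniqueness pair was found by Radchenko and Viazovska \cite{RV}. Analytic criteria were then given by Ramos and Sousa \cite{RS}, by Kulikov, Nazarov and Sodin \cite{KNS}, and by Adve \cite{A}. For the fractional Laplacian with $0<s<1$, uniqueness from a nonempty open set goes back to Riesz \cite{R}; see also Ghosh, Salo and Uhlmann \cite{GSU}. The discrete case was taken up in \cite{M}. We reprove the four main theorems of that paper, with the same numbering and without using any of its results.

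\subsection{Main results}
Let $F:\R^d\to\R^d$ be an injective map whose image contains arbitrarily large balls. For a discrete set $\Gamma$, put
\[
\D_F^-(\Gamma)=\liminf_{r\to\infty}\,\inf_B\frac{\#(F(\Gamma)\cap B)}{r},\qquad
\D_F^+(\Gamma)=\limsup_{r\to\infty}\,\sup_B\frac{\#(F(\Gamma)\cap B)}{r},
\]
where $B$ runs over the balls of volume $r$ contained in $F(\R^d)$. The relevant maps fix the origin and are given elsewhere, for $\alpha,c>0$, by
\begin{equation}\label{eq:maps}
\Phi_{\alpha,c}(x)=e^{(|x|/c)^{1/\alpha}}\frac{x}{|x|},\qquad
G_\alpha(x)=|x|^{1/\alpha}\frac{x}{|x|},
\end{equation}
the second only for $d=1$.

\begin{theorem}\label{thm:UP}
Let $0<\alpha,s<1$ and $c_1,c_2>0$, and let $\Lambda,M\subset\R^d$ be discrete with $\D^-_{\Phi_{1,c_1}}(\Lambda)>0$. Suppose that either
\[
\text{\rm(i)}\ \ \D^-_{\Phi_{1/\alpha,c_2}}(M)>0,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ d=1\text{ and }\D^-_{G_\alpha}(M)>0.
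\]
Then $(\Lambda,M)$ is a $\UP$ for $\Sp(\R^d)$.
\end{theorem}

As in \cite{M}, we use $\Lambda$ to make $f$ decay exponentially. The difference lies in the use of $M$. In \cite{M}, the zeros on $M$ are converted into rapid decay of $(-\Delta)^sf$, by a regularity estimate in case (i) and by adapting a lemma of \cite{RS} in case (ii). Here the spacing of $M$ plays no role. The first nonvanishing moments of $f$ determine a nonzero profile of $(-\Delta)^sf$ at infinity, and this profile must vanish in every direction in which $M$ goes to infinity. One argument therefore covers both cases. It also applies to H\"older functions, and for $d=1$ it only needs $M$ to be infinite; see Theorem~\ref{thm:directions}. Expanding the kernel to reach the moments is a known method for unique continuation from open sets \cite{R,GR}.

For the opposite direction, let $0<\rho<1$. A discrete set $\Gamma$ is \emph{$\rho$-separated} if, for some $A,B>0$,
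\begin{equation}\label{eq:sep}
|\gamma-\gamma'|\ge Ae^{-B|\gamma|^\rho}\qquad\text{for all distinct }\gamma,\gamma'\in\Gamma.
\end{equation}
Let $\Sp_s^{p,q}(\R^d)$ consist of those $f$ for which $f$ and $(-\Delta)^sf$ are Schwartz functions and are, respectively, $O(e^{-c|x|^p})$ and $O(e^{-c|x|^q})$ for some $c>0$.

\begin{theorem}\label{thm:NUP}
Let $s>0$ and $0<\rho,p,q<1$. For any $\rho$-separated sets $\Lambda,M\subset\R^d$, the functions $f\in\Sp_s^{p,q}(\R^d)$ with $f|_\Lambda=0$ and $(-\Delta)^sf|_M=0$ form an infinite-dimensional space.
\end{theorem}

Inverting a matrix close to the identity is the strategy of \cite{A,KNS,M}, and we keep it. Gevrey bumps are used in \cite{A,M}, and the use of narrower bumps on $M$ than on $\Lambda$ comes from \cite{M}. Three changes remove most of the work.
\begin{itemize}
\item All the bumps are built from one function, with explicit scales and weights. Completing a square then bounds the whole matrix at once. This replaces the biorthogonal pair and the four separate estimates of \cite[Proposition~4.2 and Lemma~4.9]{M}.
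\item The scales grow like $e^{|x|^r}$ with $r>\rho$ and carry a common large factor. Hence there are no exceptional points and no constants to balance.
\item The interpolating functions have a spectral gap. We obtain nonzero solutions by prescribing their low frequencies, so the enlargement of $\Lambda$ in \cite[Proposition~4.4]{M} is not needed.
\end{itemize}

The last two theorems provide analytic examples.

\begin{theorem}\label{thm:lattice}
For $s>0$ and $L\in\mathrm{GL}_d(\R)$, the pair $(L\Z^d,L\Z^d)$ is a $\NUP$ for the space of functions with $\widehat f\in C_c^\infty(\R^d)$.
\end{theorem}

\begin{theorem}\label{thm:analytic}
Let $0<\alpha,p,q<1$, and let $\Lambda,M\subset\R$ be discrete with $\D^+_{G_\alpha}(\Lambda),\D^+_{G_\alpha}(M)<\infty$. Then $(\Lambda,M)$ is a $\mathsf{NUP}_{1/2}$ for the real-analytic functions in $\Sp_{1/2}^{p,q}(\R)$.
\end{theorem}

For Theorem~\ref{thm:lattice} we only rewrite the construction of \cite{M} as a determinant. For Theorem~\ref{thm:analytic}, an infinite product replaces the theory of de~Branges and model spaces.

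\subsection{Contents}
Section~\ref{sec:prelim} sets up notation. Theorem~\ref{thm:UP} is proved in Section~\ref{sec:UP} and Theorem~\ref{thm:NUP} in Section~\ref{sec:NUP}; these two sections are independent. Section~\ref{sec:analytic} contains the analytic examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and function spaces}
We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$, and $X\lesssim Y$ means $X\le CY$ for a constant $C$. Discrete sets have no accumulation point in $\R^d$. For $0<\kappa<2$ with $\kappa\ne1$, we write $C^\kappa(\R^d)$ for the usual H\"older space $C^{0,\kappa}$ or $C^{1,\kappa-1}$. It contains $\Sp(\R^d)$. Its elements are bounded and satisfy
\begin{equation}\label{eq:holder}
|f(x+y)-f(x)|\lesssim|y|^{\min(\kappa,1)},\qquad
|\delta_yf(x)|\lesssim|y|^\kappa,
\end{equation}
where $\delta_yf(x)=f(x+y)+f(x-y)-2f(x)$.

\subsection{The fractional Laplacian}
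As in \cite{M}, $(-\Delta)^t$ is the Fourier multiplier $|\xi|^{2t}$. Negative $t$ will occur only when $\widehat f$ vanishes near the origin. For $0<s<1$ and $f\in\Sp(\R^d)$ we have
\begin{equation}\label{eq:singular}
(-\Delta)^sf(x)=-\frac{c_{d,s}}2\int_{\R^d}\delta_yf(x)K(y)\dd y,\qquad K(y)=|y|^{-d-2s},
\end{equation}
with $c_{d,s}>0$; see \cite[Section~3]{DPV}. The integral converges absolutely for $f\in C^\kappa(\R^d)$ with $\kappa>2s$, and defines $(-\Delta)^sf$ for such $f$.

\section{Uniqueness pairs}\label{sec:UP}

In this section $0<s<1$ and $2s<\kappa<2$, with $\kappa\neq1$.

\subsection{From density to directions and decay}
Let $\Gamma_\infty\subset\mathbb S^{d-1}$ be the set of \emph{limit directions} of $\Gamma$, that is, of limits of $\gamma_n/|\gamma_n|$ with $\gamma_n\in\Gamma$ and $|\gamma_n|\to\infty$.

\begin{lemma}\label{lem:geometry}
Let $F$ be one of the maps \eqref{eq:maps} and suppose that $\D_F^-(\Gamma)>0$. Then $\Gamma_\infty=\mathbb S^{d-1}$. If $F=\Phi_{1,c}$, then also $\dist(x,\Gamma)\lesssim|x|e^{-|x|/c}$ for large $|x|$.
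\end{lemma}

\begin{proof}
Write $F(x)=h(|x|)x/|x|$, where $h$ increases to infinity. The image of $F$ contains $\{|u|>1\}$, and there is $R_0$ such that every ball of radius $R_0$ in this image meets $F(\Gamma)$. So for each large $x$ there is $\gamma\in\Gamma\setminus\{0\}$ with $|F(\gamma)-F(x)|\le R_0$. Comparing lengths and directions gives
\[
\bigl|h(|\gamma|)-h(|x|)\bigr|\le R_0,\qquad
\Bigl|\frac{\gamma}{|\gamma|}-\frac{x}{|x|}\Bigr|\le\frac{2R_0}{h(|x|)}.
\]
Letting $x\to\infty$ along a ray proves the first claim. If $h(t)=e^{t/c}$, the first inequality gives $\bigl||\gamma|-|x|\bigr|\lesssim e^{-|x|/c}$. Together with the second, this yields $|\gamma-x|\lesssim|x|e^{-|x|/c}$.
\end{proof}

\subsection{The profile at infinity}

\begin{lemma}\label{lem:profile}
Let $f\in C^\kappa(\R^d)$ satisfy $|f(x)|\lesssim e^{-b|x|}$ for some $b>0$. Suppose that $\int z^\nu f(z)\dd z=0$ for $|\nu|<k$, and put
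\[
P(\xi)=\sum_{|\nu|=k}\frac{\xi^\nu}{\nu!}\int_{\R^d}(-z)^\nu f(z)\dd z.
\]
Then $R^{d+2s+k}(-\Delta)^sf(R\omega)\to-c_{d,s}P(\partial)K(\omega)$ as $R\to\infty$, uniformly for $\omega\in\mathbb S^{d-1}$.
\end{lemma}

\begin{proof}
Let $x=R\omega$ with $R\ge2$. Call a term \emph{negligible} if it is exponentially small in $R$, uniformly in $\omega$. For $|y|\le R/2$ we have $|\delta_yf(x)|\lesssim\min(|y|^\kappa,\varepsilon)$, where $\varepsilon=e^{-bR/2}$. By scaling,
\[
\int_{\R^d}\min(|y|^\kappa,\varepsilon)K(y)\dd y=C\varepsilon^{1-2s/\kappa},
\]
so this part of \eqref{eq:singular} is negligible. The remaining part equals
\[
c_{d,s}f(x)\int_{|y|>R/2}K(y)\dd y-c_{d,s}\int_{|x-z|>R/2}f(z)K(x-z)\dd z.
\]
The first term is negligible. In the second, $K\le1$ and the domain contains the ball $|z|<R/2$, outside which the integral of $|f|$ is negligible. Hence, up to negligible terms,
\[
R^{d+2s}(-\Delta)^sf(x)=-c_{d,s}\int_{|z|<R/2}f(z)K(\omega-z/R)\dd z.
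\]
On this ball Taylor's formula gives, uniformly in $\omega$,
\[
K(\omega-z/R)=\sum_{|\nu|\le k}\frac{(-z/R)^\nu}{\nu!}\partial^\nu K(\omega)+O\bigl(|z/R|^{k+1}\bigr).
\]
The remainder contributes $O(R^{-k-1})$. The other terms may be integrated over all of $\R^d$ at negligible cost, and they then add up to $R^{-k}P(\partial)K(\omega)$.
\end{proof}

The next lemma shows that the profile is nonzero. The polynomials $Q$ appearing in it are studied in \cite{K}; for our purpose a standard averaging argument is enough.

\begin{lemma}\label{lem:nonzero}
If $P\ne0$ is a homogeneous polynomial of degree $k$, then $P(\partial)K=Q(x)|x|^{-d-2s-2k}$ on $\R^d\setminus\{0\}$, where $Q\ne0$ is a homogeneous polynomial of degree $k$.
\end{lemma}

\begin{proof}
The form of $P(\partial)K$ follows by differentiation. Suppose that $P(\partial)K=0$. Then $K$ is also annihilated by the differential operator associated with the polynomial $|P(\xi)|^2$. Since $K$ is radial, the same holds for $|P(U\xi)|^2$ for every $U\in O(d)$. The average of these polynomials over $O(d)$ is a positive multiple of $|\xi|^{2k}$. Thus $\Delta^kK=0$, where $\Delta=\sum_j\partial_j^2$. This is impossible, because $\Delta|x|^{-a}=a(a+2-d)|x|^{-a-2}$ and the coefficient is positive whenever $a>d$.
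\end{proof}

\subsection{Proof of Theorem~\ref{thm:UP}}
In both cases of Theorem~\ref{thm:UP}, Lemma~\ref{lem:geometry} gives $M_\infty=\mathbb S^{d-1}$. So it suffices to prove the following statement.

\begin{theorem}\label{thm:directions}
Suppose that $\D^-_{\Phi_{1,c}}(\Lambda)>0$ for some $c>0$, and that no nonzero homogeneous polynomial vanishes on $M_\infty$. Then $(\Lambda,M)$ is a $\UP$ for $C^\kappa(\R^d)$.
\end{theorem}

\begin{proof}
Let $f\ne0$ satisfy $f|_\Lambda=0$ and $(-\Delta)^sf|_M=0$. By \eqref{eq:holder} and Lemma~\ref{lem:geometry}, $f$ decays exponentially. Hence $\widehat f$ is real analytic on $\R^d$, and some derivative of $\widehat f$ at the origin is nonzero. In other words, $f$ has a nonzero moment. Let $k$ be the least order of such a moment, so that $P\ne0$ in Lemma~\ref{lem:profile}. Applying that lemma along sequences in $M$, we find that $P(\partial)K$ vanishes on $M_\infty$. So does the polynomial $Q\ne0$ of Lemma~\ref{lem:nonzero}, which is a contradiction.
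\end{proof}

\begin{remark}
With $\kappa=2s+\sigma$, this includes the extension of case (i) to the space $X_{s,\sigma}$ given in \cite{M}, and extends case (ii) in the same way. For $d=1$, the condition on the discrete set $M$ says exactly that $M$ is infinite. This is necessary, since finitely many linear conditions have a nonzero solution in $C_c^\infty(\R\setminus\Lambda)$.
\end{remark}

\section{Non-uniqueness pairs}\label{sec:NUP}

\subsection{A Gevrey bump}
For $0<\delta<1$, consider the class of $h\in C_c^\infty(\R^d)$ such that $\|\partial^\nu h\|_\infty\le C^{|\nu|+1}(\nu!)^{1/\delta}$ for some $C$ and all $\nu$. We use three textbook facts \cite[Sections~1.4--1.6]{Ro}. Every ball supports a nonzero nonnegative member of the class. The class is preserved by multiplication by a function that is real analytic near the support. Finally, each member satisfies $|\widehat h(x)|\lesssim e^{-c|x|^\delta}$ for some $c>0$.

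Given $0<\eta<1$, take $\delta\in(\eta,1)$. Choose $\widehat\varphi$ in this class, with integral $1$ and support in $\{\xi:\xi_1>1,\ |\xi|<2\}$. Put $\varphi_t=(-\Delta)^t\varphi$ for $t\in\R$. The three facts give
\begin{equation}\label{eq:bump}
\varphi(0)=1,\qquad |\partial^\nu\varphi_t(x)|\lesssim_{\nu,t,b}e^{-b|x|^\eta}\quad\text{for all }\nu,\ t\in\R,\ b>0.
\end{equation}

\subsection{Separated sets}
Let $\Gamma$ satisfy \eqref{eq:sep}. The open balls of radius $\frac A2e^{-BR^\rho}$ about the points of $\Gamma\cap B(0,R)$ are disjoint and lie in $B(0,R+A)$. Comparing volumes, we obtain
\begin{equation}\label{eq:count}
\#(\Gamma\cap B(0,R))\lesssim e^{CR^\rho}\qquad(R\ge1).
\end{equation}
Summing over the shells $n-1\le|\gamma|<n$ shows that any set satisfying \eqref{eq:count} also satisfies
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\Gamma}e^{-\varepsilon|\gamma|^r}<\infty\qquad\text{for all }\varepsilon>0,\ r>\rho.
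\end{equation}

\subsection{Interpolation with a spectral gap}
We index the two families of conditions by
\[
J=(\Lambda\times\{0\})\cup(M\times\{s\}),
\]
and write $j=(x_j,s_j)$ for $j\in J$. The sets $\Lambda$ and $M$ may intersect. The following statement contains the interpolation theorem \cite[Theorem~4.7]{M}.

\begin{theorem}\label{thm:interp}
Let $0<\rho<\eta<1$ and $s,\tau>0$, and let $\Lambda,M$ be $\rho$-separated. For every family $y=(y_j)_{j\in J}$ with $\|y\|=\sup_je^{\tau|x_j|^\eta}|y_j|<\infty$ there is $f\in\Sp(\R^d)$, depending linearly on $y$, such that
\[
(-\Delta)^{s_j}f(x_j)=y_j\quad(j\in J),\qquad \widehat f=0\ \text{ on }B(0,2),
\]
and $|\partial^\nu f(x)|+|\partial^\nu(-\Delta)^sf(x)|\lesssim_\nu\|y\|e^{-\frac\tau2|x|^\eta}$ for every $\nu$.
\end{theorem}

\begin{proof}
Fix $r\in(\rho,\eta)$, and let $T\ge2$ be a parameter. Define
\[
a_j=Te^{|x_j|^r},\qquad N_j=a_j^{1+s_j},\qquad w_j=e^{\tau|x_j|^\eta}a_j^{-(1+s_j)^2},
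\]
and $g_j(x)=N_j^{-2s_j}\varphi_{-s_j}(N_j(x-x_j))$. Then $\widehat{g_j}=0$ on $B(0,2)$, and
\begin{equation}\label{eq:scale}
(-\Delta)^tg_j(x)=N_j^{2(t-s_j)}\varphi_{t-s_j}(N_j(x-x_j)).
\end{equation}
In particular, the matrix $V_{ij}=(-\Delta)^{s_i}g_j(x_i)$ has ones on its diagonal. We claim that
\begin{equation}\label{eq:key}
\frac{w_i}{w_j}|V_{ij}|\lesssim a_j^{-s^2}\qquad(i\ne j),
\end{equation}
where the constants here and in the proof of the claim are independent of $T$.

Put $u=N_j(x_i-x_j)$. Since $N_j\ge1$, we have $\bigl||x_i|^\theta-|x_j|^\theta\bigr|\le|u|^\theta$ for $0<\theta<1$. Taking $\theta=\eta$ and $\theta=r$ gives
\[
\frac{w_i}{w_j}\le a_j^{(1+s_j)^2-(1+s_i)^2}\,e^{\tau|u|^\eta+(1+s)^2|u|^r}.
\]
Multiply this by $|V_{ij}|=a_j^{2(1+s_j)(s_i-s_j)}|\varphi_{s_i-s_j}(u)|$. The exponents of $a_j$ add up to $-(s_i-s_j)^2$, so \eqref{eq:bump} yields
\[
\frac{w_i}{w_j}|V_{ij}|\lesssim a_j^{-(s_i-s_j)^2}(1+|u|)^{-2s^2}.
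\]
If $s_i\ne s_j$, the first factor is $a_j^{-s^2}$. If $s_i=s_j$, then $x_i$ and $x_j$ are distinct points of the same separated set. As $r>\rho$, it follows that $|u|\ge a_jAe^{-B|x_j|^\rho}\gtrsim a_j^{1/2}$, and the second factor is $O(a_j^{-s^2})$. This proves \eqref{eq:key}.

By \eqref{eq:sum}, $\sum_ja_j^{-s^2}\lesssim T^{-s^2}$. We can therefore fix $T$ so large that $V-I$ has norm at most $1/2$ on the Banach space of families with norm $\sup_jw_j|c_j|$. Since $w_j\le e^{\tau|x_j|^\eta}$, the Neumann series gives a solution of $Vc=y$, linear in $y$, with $|c_j|\le2\|y\|/w_j$.

Let $t\in\{0,s\}$. From \eqref{eq:scale}, \eqref{eq:bump} and $|x|^\eta\le|x_j|^\eta+|N_j(x-x_j)|^\eta$ we get
\[
\sup_x e^{\frac\tau2|x|^\eta}\bigl|c_j\,\partial^\nu(-\Delta)^tg_j(x)\bigr|
\lesssim_\nu\|y\|\,a_j^{m}e^{-\frac\tau2|x_j|^\eta},\qquad m=(1+s)(1+3s+|\nu|).
\]
Because $r<\eta$, the right side is $\lesssim_\nu\|y\|e^{-\frac\tau4|x_j|^\eta}$, which is summable by \eqref{eq:sum}. So $f=\sum_jc_jg_j$ and $\sum_jc_j(-\Delta)^sg_j$ converge in $\Sp(\R^d)$ and obey the stated bounds. Taking Fourier transforms shows that the second sum is $(-\Delta)^sf$ and that $\widehat f=0$ on $B(0,2)$. Finally, $(-\Delta)^{s_i}f(x_i)=(Vc)_i=y_i$.
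\end{proof}

\subsection{Proof of Theorem~\ref{thm:NUP}}
Take $\max(\rho,p,q)<\eta<1$ and $\tau=1$. Let $W$ be the linear span of $\varphi_0,\varphi_1,\varphi_2,\dots$. This space is infinite-dimensional, since $\widehat{\varphi_k}=|\xi|^{2k}\widehat\varphi$. For $v\in W$, the data $y_j=(-\Delta)^{s_j}v(x_j)$ satisfy $\|y\|<\infty$ by \eqref{eq:bump}. Let $f_v$ be the corresponding function from Theorem~\ref{thm:interp}.

Then $v-f_v\in\Sp_s^{p,q}(\R^d)$ vanishes on $\Lambda$, and $(-\Delta)^s(v-f_v)$ vanishes on $M$. The function $\widehat v$ is supported in $B(0,2)$, where $\widehat{f_v}$ is zero. Hence the linear map $v\mapsto v-f_v$ is injective. \qed

\section{Analytic non-uniqueness results}\label{sec:analytic}

\subsection{Proof of Theorem~\ref{thm:lattice}}
Let $v\ne0$ belong to the dual lattice of $L\Z^d$. Choose $\chi\in C_c^\infty(B(v,|v|/4))$ with $\chi(v)=1$, and set
\[
f(x)=\int_{\R^d}\chi(\xi)e^{2\pi ix\cdot\xi}
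\det\begin{pmatrix}
1&e^{2\pi ix\cdot v}&e^{4\pi ix\cdot v}\\
1&1&1\\
|\xi|^{2s}&|\xi+v|^{2s}&|\xi+2v|^{2s}
\end{pmatrix}\dd\xi.
\]
Expanding along the first row shows that $\widehat f\in C_c^\infty(\R^d)$ and that $\widehat f(v)=|3v|^{2s}-|2v|^{2s}\ne0$. It also shows that applying $(-\Delta)^s$ multiplies the first row, entry by entry, by the third. For $x\in L\Z^d$ the first row is $(1,1,1)$. So the determinants for both $f(x)$ and $(-\Delta)^sf(x)$ have two equal rows. \qed

\subsection{Proof of Theorem~\ref{thm:analytic}}
As in \cite{M}, we look for a function with nonnegative frequencies and double zeros on $\Gamma=\Lambda\cup M$. We create each zero by placing a pole just below it, a classical device for producing boundary zeros of analytic functions.

The hypothesis gives $\#(\Gamma\cap(-R,R))\lesssim R^{1/\alpha}$ for $R\ge1$. We use only the much weaker bound \eqref{eq:count}, for some $\rho<1$. Choose $\max(\rho,p,q)<r<\eta<1$ and put $\varepsilon_\gamma=e^{-|\gamma|^r}$. By \eqref{eq:sum}, the product
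\[
\Pi(z)=\prod_{\gamma\in\Gamma}\frac{z-\gamma}{z-\gamma+i\varepsilon_\gamma}
=\prod_{\gamma\in\Gamma}\Bigl(1-\frac{i\varepsilon_\gamma}{z-\gamma+i\varepsilon_\gamma}\Bigr)
\]
defines a meromorphic function with zero set $\Gamma$ and poles at the points $\gamma-i\varepsilon_\gamma$. The factor indexed by $\gamma$ has modulus at most $1$ when $\operatorname{Im}z\ge-\varepsilon_\gamma/2$. In particular, $|\Pi|\le1$ on the upper half-plane $\C_+$.

For $x\in\R$, consider the disc $|z-x|\le\frac12e^{-(|x|+2)^r}$. On it, the factors with $|\gamma|\le|x|+2$ have modulus at most $1$, and the others have modulus at most $1+\varepsilon_\gamma$. Thus $\Pi$ is bounded on these discs, uniformly in $x$. Cauchy's estimates give $|(\Pi^2)^{(k)}(x)|\lesssim_ke^{k|x|^r}$.

Now let $f=\varphi\,\Pi^2$, with $\varphi$ as in \eqref{eq:bump}. This function is nonzero and real analytic, and it and all its derivatives are $O(e^{-|x|^\eta})$. Since $\widehat\varphi$ is supported in $(1,2)$, both $\varphi$ and $f$ lie in the Hardy space $H^2(\C_+)$. By the Paley--Wiener theorem, $\widehat f$ is supported in $[0,\infty)$, and so $(-\Delta)^{1/2}f=f'/(2\pi i)$. Hence $f\in\Sp_{1/2}^{p,q}(\R)$, and both $f$ and $(-\Delta)^{1/2}f$ vanish on $\Gamma$. \qed

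\end{document}
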